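\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\Cr}{\mathbf{Cr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Scalings in Circle Maps with a Flat Spot:\\ A Short Proof of the Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Graczyk, \'Swi\c{a}tek, Tangerman
and Veerman that circle maps with a flat spot pass from degenerate to bounded
geometry when the critical exponent exceeds $2$. Both regimes are read off
from one sequence of ratios, without the Koebe principle or products of
matrices. The estimates on the non-wandering set are recovered as well. An
appendix removes the hypothesis that the rotation number is of bounded type.
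\end{abstract}

\section{Introduction}
\subsection{Maps with a flat spot}

A monotone circle map which collapses an arc to a point has a rotation number,
just as a homeomorphism does. Return maps of Cherry flows are the standard
examples. If the rotation number is irrational, the orbit of the collapsed arc
keeps returning near that arc without entering it. This paper is about the
speed of the approach. We begin with the class of maps and the notation, which
are those of \cite{GSTV}.

\paragraph{The class of maps.}
Let $f$ be a continuous degree one map of $\mathbf S^1=\mathbb R/\mathbb Z$
with irrational rotation number $\rho$. We assume that for some closed arc $U$
of positive length and some $\nu>1$, the {\em critical exponent}:
\begin{enumerate}
\item $f$ is constant on $U$;
\item $f$ maps $\mathbf S^1\setminus U$ onto its image as a
$C^2$-diffeomorphism;
\item on each side of $U$ and close to it, $f(x)=\phi(\dist(x,U)^\nu)$, where
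$\phi$ is a $C^2$-diffeomorphism near $0$ which may depend on the side.
\end{enumerate}

\paragraph{Notation.}
For $i\in\mathbb Z$ put $\un i=f^i(U)$. This is a point if $i>0$ and a closed
arc if $i\le0$. The closest return times of $\rho$ are denoted by $q_n$, so
that $q_{n+1}=a_{n+1}q_n+q_{n-1}$. The number $\rho$ is of {\em bounded type}
if the $a_n$ are bounded. The {\em scalings} are
\[
\sigma(n)=\frac{\dist(\un0,\un{q_n})}{\dist(\un0,\un{q_{n-2}})}\;.
\]
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $f$, and
$X\approx Y$ if $X\lesssim Y\lesssim X$. The level $n$ is always assumed to be
sufficiently large.

\paragraph{Earlier work.}
The transition was discovered by Graczyk, \'Swi\c{a}tek, Tangerman and Veerman
\cite{GSTV}, building on \cite{VT}. They use a Koebe lemma to derive, for
bounded type, a second order recursion for the scalings whose exponents depend
on the $a_n$. It is solved by estimating long products of matrices, and it
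also enters their argument for $\nu\le2$.

The journal version, written with Jonker \cite{GJSTV}, treats $\nu\le2$ under
the additional hypothesis of negative Schwarzian derivative, by a recursive
inequality and explicit numerical bounds. That method is extended to unequal
exponents in \cite{T}. Palmisano \cite{P1,P2} removed the Schwarzian
hypothesis. In \cite{P2} she also proved bounded geometry for all irrational
rotation numbers when $\nu\ge3$, and left the range $2<\nu<3$ open.

\subsection{Statement of results}

We prove both theorems of \cite{GSTV}. The second is the main one.

\begin{thm}\label{t1}
For every $\nu>1$, the set $\mathbf S^1\setminus\bigcup_{i\ge0}f^{-i}(U)$ is
Lebesgue null. If $\rho$ is of bounded type, the non-wandering set has
Hausdorff dimension less than $1$.
\end{thm}

\begin{thm}\label{t2}
If $\nu>2$ and $\rho$ is of bounded type, then $\liminf\sigma(n)>0$. If
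$1<\nu\le2$, then $\sigma(n)\to0$ exponentially fast for every irrational
$\rho$.
\end{thm}

\subparagraph{Comments.}
Let $d_n$ and $g_n$ be the distances from $U$ to $\un{q_n}$ and to
$\un{-q_n}$. In place of the scalings we study
\[
\omega_n=\frac{g_n^2}{d_nd_{n-1}}\;.
\]
Theorem \ref{t2} comes from two inequalities, the first of them for $\nu>2$
and bounded type:
\[
\omega_{n+1}\gtrsim\omega_n^{\frac12+\frac1\nu}\;,\qquad\qquad
\omega_n\lesssim\lambda^n g_n^{2-\nu}\quad(\lambda<1)\;.
\]
The threshold $2$ is visible in each, and no recursion remains to be solved.
From outside we use only the combinatorics of rotations and the effect of
negative Schwarzian derivative on cross-ratios. No Schwarzian condition is
placed on $f$.

The Appendix, which is not needed for the two theorems, shows that the first
statement of Theorem \ref{t2} holds for every irrational $\rho$. This settles
the case left open in \cite{P2}.

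Several ingredients are borrowed, although we prove them here. Lemma \ref{cr}
is an easy case of \'Swi\c{a}tek's cross-ratio inequality \cite{S}. Section 2
uses the shortest arc argument of \'Swi\c{a}tek and Herman \cite{S,H}, and its
bounds are variants of those in \cite{GSTV,GJSTV}. Following an arc through
successive returns with one cross-ratio at each, as in Proposition \ref{low},
is a technique of \cite{GJSTV}. Proposition \ref{up} is the one-sided
distortion estimate of \cite[Proposition 3.2]{GSTV}, applied to a different
pair of arcs. What appears to be new is the reduction of both regimes to
$\omega_n$, the first order inequality for it, and the Appendix.

\subsection{Technical tools}

\paragraph{The order of the orbit.}
Let $h$ be Poincar\'e's monotone semiconjugacy, $h\circ f=h+\rho$, normalized
by $h(U)=0$. Since $h(\un i)=i\rho$, the sets $\un i$ are disjoint and ordered
like the points $i\rho$. Let $(\un i,\un j)$ be the open arc between $\un i$
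and $\un j$ which corresponds to the shorter arc between $i\rho$ and $j\rho$.
In unions of adjacent arcs, common endpoints are filled in.

Let $\|\cdot\|$ be the distance to $\mathbb Z$ and $\theta_n=\|q_n\rho\|$. The
following facts are classical (see \cite[Chapter I]{MS}). The points $q_n\rho$
lie on alternate sides of $0$, one has
$\theta_{n-1}=a_{n+1}\theta_n+\theta_{n+1}$, and
\begin{equation}\label{sep}
\|i\rho\|\ge\theta_{n-1}\qquad\text{for }0<i<q_n\;.
\end{equation}
The complement of the sets $\un i$, $0\le i<q_n+q_{n-1}$, consists of the arcs
\begin{equation}\label{part}
(\un i,\un{i+q_{n-1}}),\quad0\le i<q_n,\qquad\text{and}\qquad
(\un i,\un{i+q_n}),\quad0\le i<q_{n-1}\;.
\end{equation}
The same holds with the signs of all underlined indices reversed.

With a suitable orientation, the picture near $U$ is as follows. The second
row gives the values of $h$.
\[
\begin{array}{cccccccc}
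\un{q_{n-1}}&\un{-q_n}&\un{q_{n+1}}&\un0&\un{-q_{n+1}}&\un{q_n}&
\un{-q_{n-1}}&\un{q_n-q_{n-1}}\\[3pt]
-\theta_{n-1}&-\theta_n&-\theta_{n+1}&0&\theta_{n+1}&\theta_n&
\theta_{n-1}&\theta_n+\theta_{n-1}
\end{array}
\]
Define
\[
I_n=(\un0,\un{q_n}),\qquad G_n=(\un0,\un{-q_n}),\qquad
S_n=(\un{q_n},\un{q_n-q_{n-1}})\;.
\]
From now on $d_n=|I_n|$ and $g_n=|G_n|$. We shall see that these lengths tend
to $0$, so they agree with the distances used above. The picture shows that
\begin{equation}\label{incl}
I_{n+1}\subset G_n,\qquad G_n\cup\un{-q_n}\subset I_{n-1},\qquad
\un{-q_{n-1}}\subset S_n\;.
\end{equation}

\paragraph{The power law.}
Identify $\mathbf S^1\setminus U$ with $(0,\ell)$, where $\ell=1-|U|$, using
either orientation. Write
\begin{equation}\label{der}
f'(x)=x^{\nu-1}(\ell-x)^{\nu-1}e^{b(x)}\;.
\end{equation}
By conditions 2 and 3, $b$ is $C^1$ on $[0,\ell]$. Put $\Lambda=\max|b'|$.

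\begin{lem}\label{pow}
If $A\subset\mathbf S^1\setminus U$ is an arc adjacent to $U$ and $Y\subset A$
is an arc, then
\[
|f(A)|\approx|A|^\nu\qquad\text{and}\qquad
\frac{|f(Y)|}{|f(A)|}\lesssim\frac{|Y|}{|A|}\;.
\]
\end{lem}
\begin{proof}
Let $A=(0,s)$. By \eqref{der}, $f'\lesssim s^{\nu-1}$ on $A$ and
$f'(x)\gtrsim x^{\nu-1}$ on $(0,s/2)$. Integrate.
\end{proof}

\paragraph{Pulling back a ratio.}

\begin{lem}\label{cr}
Let $0\le k<q_n$. Let $T$ be an open arc which contains none of
$\un1,\dots,\un k$ and satisfies $|h(T)|\le3\theta_{n-1}$. Divide $T$ into
consecutive arcs $L,M,R$, in either orientation, and denote preimages under
$f^k$ by a star. Then
\[
\frac{|L|}{|L\cup M|}\cdot\frac{|R|}{|M\cup R|}\lesssim
\frac{|L^*|}{|L^*\cup M^*|}\;.
\]
\end{lem}
\begin{proof}
Call the left side $\Cr(L,M,R)$. A diffeomorphism of an interval with negative
Schwarzian derivative does not increase $\Cr$. (This is stated in
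\cite[Section IV.1]{MS} as expansion of $1/\Cr-1=|M||T|/(|L||R|)$.) Let $P$ be
a primitive of $x^{\nu-1}(\ell-x)^{\nu-1}$. The function
$N=P''/P'=(\nu-1)(\frac1x-\frac1{\ell-x})$ has $N'<0$, so the Schwarzian
derivative $N'-N^2/2$ of $P$ is negative.

For every interval $J\subset(0,\ell)$, \eqref{der} gives
$|f(J)|=e^{b(\xi)}|P(J)|$ with some $\xi\in J$. Hence $f$ multiplies the
cross-ratio of three arcs which make up $J$ by at most $e^{2\Lambda|J|}$.

The arcs $f^{-j}(T)$, $1\le j\le k$, avoid $U$. If $x\in f^{-j}(T)$, then
$h(x)+j\rho\in h(T)$, and by \eqref{sep} this happens for at most four $j$.
So these arcs have total length at most $4$, and
\[
\Cr(L,M,R)\le e^{8\Lambda}\,\Cr(L^*,M^*,R^*)\le
e^{8\Lambda}\frac{|L^*|}{|L^*\cup M^*|}\;.\qedhere
\]
\end{proof}

We shall always have $|R|\gtrsim|M|$, for instance because $R=U$. The second
factor on the left can then be dropped.

The hypotheses hold for every $k<q_n$ whenever $T$ lies in
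\[
W_n=U\cup I_n\cup S_n\;.
\]
Indeed, $\un i\in W_n$ with $0<i<q_n$ would give
$\|(q_n-i)\rho\|<\theta_{n-1}$, contrary to \eqref{sep}. To {\em pull back in
$W_n$} will mean to apply Lemma \ref{cr} there with $k=q_n-1$. For this $k$,
subtracting indices gives
\begin{equation}\label{star}
U^*=f(\un{-q_n}),\qquad I_n^*=f(G_n),\qquad S_n^*=f(G_{n-1})\;.
\end{equation}

\section{Estimates for all exponents}
\subsection{A priori bounds}

\begin{prop}\label{apr}
For every $\nu>1$ and every irrational $\rho$,
\[
\text{\rm(a)}\ \ |S_n|\gtrsim d_n,\qquad
\text{\rm(b)}\ \ |\un{-q_n}|\gtrsim g_n,\qquad
\text{\rm(c)}\ \ d_n\gtrsim g_n\;.
\]
\end{prop}
\begin{proof}
{\em Step 1: (a) holds at one of any two consecutive levels.}
Let $M=(\un i,\un{i+q_m})$, with $m\in\{n-1,n\}$, be a shortest arc in
\eqref{part}. If $i=0$, then $|S_m|\ge|M|=d_m$, because $S_m$ contains an arc
of \eqref{part}.

If $i>0$, attach to $M$ arcs $L$ and $R$ of length $|M|$, at the ends
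$\un{i+q_m}$ and $\un i$ respectively. They lie in the two neighbors of $M$ in
\eqref{part}. So Lemma \ref{cr} applies with $k=i-1$ and gives
$|L^*|/|L^*\cup M^*|\gtrsim1$, where $M^*=f(I_m)$. The arc $L$ does not contain
the division point $\un{i+q_m-q_{m-1}}$. Thus $L^*$, which starts at
$\un{1+q_m}$, does not contain $\un{1+q_m-q_{m-1}}$. This means that
$L^*\subset f(S_m)$. By Lemma \ref{pow},
\[
\frac{|S_m|}{|I_m\cup S_m|}\gtrsim\frac{|f(S_m)|}{|f(I_m\cup S_m)|}
\ge\frac{|L^*|}{|L^*\cup M^*|}\gtrsim1\;.
\]

{\em Step 2: (a) at level $m$ implies (b) at level $m$ and (a) at level $m+1$.}
Pull back $(L,M,R)=(U,I_m,S_m)$ in $W_m$. By Lemma \ref{pow} and \eqref{star},
\[
\frac{|\un{-q_m}|}{|G_m\cup\un{-q_m}|}\gtrsim
\frac{|U^*|}{|U^*\cup I_m^*|}\gtrsim\frac{|U|}{|U\cup I_m|}\ge|U|\;.
\]
This is (b). By \eqref{incl},
$|S_{m+1}|\ge|\un{-q_m}|\gtrsim g_m\ge d_{m+1}$.

Step 1 and at most two uses of Step 2 give (a) and (b) at any level $n$, so
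the constants are uniform.

{\em Step 3: proof of (c).}
Let $L\subset S_n$ be the arc of length $\min(|S_n|,d_n)$ adjacent to $I_n$.
By (a), $|L|\gtrsim|I_n|$. Pulling back $(L,I_n,U)$ in $W_n$ gives
$|L^*|\gtrsim|f(G_n)|$. By \eqref{star}, $L^*=f(A)$ for an arc
$A\subset G_{n-1}$ adjacent to $U$, and $f^{q_n}(A)=L$. Since $f^{q_n}$ adds
$\theta_n$ to $h$, it moves the far end of $A$ away from $U$. Hence
$A\subset I_n\cup L$, and
\[
g_n^\nu\approx|f(G_n)|\lesssim|f(A)|\approx|A|^\nu\le(2d_n)^\nu\;.\qedhere
\]
\end{proof}

The arcs $\un{-q_n}$ are disjoint, so (b) gives $d_{n+1}\le g_n\to0$. In
particular $\sigma(n)=d_n/d_{n-2}$ for large $n$.

\subsection{Proof of Theorem \ref{t1}}

Remove from the circle the arcs $\un{-j}$ with $0\le j<N_n:=q_n+q_{n-1}$.
There remain $N_n$ gaps; let $\mu_n$ be their total length. By \eqref{part},
the gaps are the arcs $f^{-i}(G_m)$, where either $m=n-1$ and $i<q_n$, or
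$m=n$ and $i<q_{n-1}$.

Apply Lemma \ref{cr} with $k=i$ to the triple $(\un{-q_m},G_m,U)$, which lies
in $W_{m+1}$. By Proposition \ref{apr}(b),
\[
|f^{-i}(G_m)|\lesssim|\un{-q_m-i}|\;.
\]
The numbers $q_m+i$ lie in $[q_{n-1},N_n)\subset[N_{n-2},N_n)$, and each value
occurs at most twice. Summing, we get $\mu_n\lesssim\mu_{n-2}-\mu_n$. So
$\mu_n\to0$ exponentially fast, which proves the first statement.

Interior points of the arcs $\un{-j}$ are wandering, so the closed gaps cover
the non-wandering set. For $0<s<1$, the sum of the $s$-th powers of their
lengths is at most $N_n^{1-s}\mu_n^s$, by H\"older's inequality. For bounded
type, $N_n$ grows at most exponentially. The sum therefore tends to $0$ if $s$
is close enough to $1$. \qed

\section{The transition: two inequalities for one sequence}

Recall that $\omega_n=g_n^2/(d_nd_{n-1})$. By \eqref{incl} and Proposition
\ref{apr}(c), we have $d_{n+1}\le g_n\lesssim d_n$ at every level. Hence
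$d_{n+1}^2/d_{n-1}^2\lesssim\omega_n\lesssim d_n/d_{n-1}$, and so
\begin{equation}\label{link}
\sigma(n+1)^2\lesssim\omega_n\;,\qquad\qquad
\omega_n\omega_{n-1}\lesssim\sigma(n)\;.
\end{equation}
It is thus enough to prove Theorem \ref{t2} with $\omega_n$ in place of
$\sigma(n)$.

\subsection{Proof of Theorem \ref{t2}: bounded geometry}

\begin{prop}\label{low}
If $\rho$ is of bounded type, then $\sigma(n+1)\lesssim(g_{n+1}/g_n)^\nu$.
\end{prop}
\begin{proof}
For an arc $Y\subset G_{n-1}$, let $\widehat Y\subset G_{n-1}$ be the arc from
$U$ to the far end of $Y$, and put $t(Y)=|Y|/|\widehat Y|$. Suppose that
$Y'=f^{q_n}(Y)$ also lies in $G_{n-1}$. Pull back in $W_n$ with $L=Y'$,
$L\cup M=\widehat{Y'}$ and $R=U$. Since
$\widehat{Y'}=I_n\cup f^{q_n}(\widehat Y)$, \eqref{star} and Lemma \ref{pow}
give
\begin{equation}\label{step}
t(Y')\lesssim\frac{|f(Y)|}{|f(G_n)|+|f(\widehat Y)|}\lesssim t(Y)\;.
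\end{equation}

Let $a=a_{n+1}$ and consider the arcs
\[
Y_j=f^{jq_n}(G_{n+1})=(\un{jq_n},\un{jq_n-q_{n+1}}),\qquad0\le j\le a\;.
\]
On $Y_j$ the map $h$ runs from $j\theta_n$ to
$j\theta_n+\theta_{n+1}\le\theta_{n-1}$. So all these arcs lie in $G_{n-1}$,
and \eqref{step} applies to $Y_0,\dots,Y_{a-1}$. For $Y_0=G_{n+1}$ its first
inequality yields
\begin{equation}\label{first}
t(Y_1)\lesssim\frac{|f(G_{n+1})|}{|f(G_n)|}\approx
\Big(\frac{g_{n+1}}{g_n}\Big)^\nu\;.
\end{equation}

The last arc is $Y_a=(\un{aq_n},\un{-q_{n-1}})$. Thus
$\widehat{Y_a}=G_{n-1}$ and $f^{q_{n-1}}(Y_a)=I_{n+1}$. Pull back in $W_{n-1}$
with $L=I_{n+1}$, $L\cup M=I_{n-1}$ and $R=S_{n-1}$. Proposition \ref{apr}(a)
gives $|R|\gtrsim|M|$, so
\begin{equation}\label{last}
\sigma(n+1)=\frac{|I_{n+1}|}{|I_{n-1}|}\lesssim
\frac{|f(Y_a)|}{|f(G_{n-1})|}\lesssim t(Y_a)\;.
\end{equation}

Up to here the type of $\rho$ has played no role. If $a$ is bounded, then
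$a-1$ uses of \eqref{step} give $t(Y_a)\lesssim t(Y_1)$, and the proposition
follows.
\end{proof}

Now let $\nu>2$ and let $\rho$ be of bounded type. The definition of
$\omega_n$ gives
\begin{equation}\label{id}
\omega_{n+1}=\frac{\omega_n}{\sigma(n+1)}\Big(\frac{g_{n+1}}{g_n}\Big)^2\;.
\end{equation}
Apply Proposition \ref{low} and then \eqref{link}, noting that $2/\nu-1<0$:
\[
\omega_{n+1}\gtrsim\omega_n\,\sigma(n+1)^{\frac2\nu-1}
\gtrsim\omega_n^{\frac12+\frac1\nu}\;.
\]
So $\omega_{n+1}\ge c\,\omega_n^p$ for $n\ge n_0$, with $c>0$ and $0<p<1$. By
induction, $\omega_n\ge\min(\omega_{n_0},c^{1/(1-p)})$. By \eqref{link},
$\liminf\sigma(n)>0$. \qed

\subsection{Proof of Theorem \ref{t2}: degenerate geometry}

\begin{prop}\label{up}
For every $\nu>1$ and every irrational $\rho$, there is $\lambda<1$ such that
$g_n^\nu\lesssim\lambda^nd_nd_{n-1}$.
\end{prop}
\begin{proof}
Choose the orientation in \eqref{der} so that $I_{n-1}=(0,d_{n-1})$. We follow
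the adjacent arcs $A_i=f^i(G_n)$ and $B_i=\un{i-q_n}$ until they become
$A_{q_n}=I_n$ and $B_{q_n}=U$.

For $1\le i<q_n$ write $A_i=(u_i,v_i)$ and $B_i=[v_i,w_i]$. By \eqref{incl},
$A_i\cup B_i\subset(\un i,\un{i+q_{n-1}})$. By \eqref{part}, the $(u_i,w_i)$
are therefore disjoint subintervals of $(d_{n-1},\ell)$. In particular
\[
\prod_i\frac{w_i}{u_i}\le\frac1{d_{n-1}}\;.
\]
Let $\gamma_i\le1$ be the average of
$\big(\frac{\ell-x}{\ell-v_i}\big)^{\nu-1}$ over $x\in B_i$. Averaging
\eqref{der} over $A_i$ and over $B_i$ gives
\begin{align*}
|A_{i+1}|/|A_i|&\ge u_i^{\nu-1}(\ell-v_i)^{\nu-1}e^{b(v_i)-\Lambda|A_i|}\;,\\
|B_{i+1}|/|B_i|&\le\gamma_i\,w_i^{\nu-1}(\ell-v_i)^{\nu-1}
e^{b(v_i)+\Lambda|B_i|}\;.
\end{align*}
Divide the second line by the first and multiply over $1\le i<q_n$. Since
$|A_1|\approx g_n^\nu$ and $|B_1|\le|f(I_{n-1})|\approx d_{n-1}^\nu$, we obtain
\[
\frac{|U|}{d_n}\le e^\Lambda\,\frac{|B_1|}{|A_1|}\,d_{n-1}^{1-\nu}
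\prod_i\gamma_i\lesssim\frac{d_{n-1}}{g_n^\nu}\prod_i\gamma_i\;.
\]

It remains to see that $\prod\gamma_i$ is exponentially small. Let $m<n$ be
large, with $n-m$ odd, and take $i=q_n-q_m$. Then $B_i=\un{-q_m}$ and
$\ell-w_i=g_m$. So $\gamma_i$ is the average of $s^{\nu-1}$ over
\[
\frac{g_m}{g_m+|\un{-q_m}|}\le s\le1\;.
\]
By Proposition \ref{apr}(b), the lower limit is bounded away from $1$. Hence
$\gamma_i\le\gamma$ for a constant $\gamma<1$. There are $n/2-O(1)$ such
indices, and we can take $\lambda=\sqrt\gamma$.
\end{proof}

If $\nu\le2$, then \eqref{link} and Proposition \ref{up} give
\[
\sigma(n+1)^2\lesssim\omega_n\lesssim\lambda^ng_n^{2-\nu}\le\lambda^n\;.
\]
This completes the proof of Theorem \ref{t2}. \qed

\section*{Appendix: unbounded type}

\begin{thm}
If $\nu>2$, then $\liminf\sigma(n)>0$ for every irrational $\rho$.
\end{thm}
\begin{proof}
Bounded type was used only to compare $t(Y_a)$ with $t(Y_1)$ in the proof of
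Proposition \ref{low}, whose notation we keep. Fix
$0<\varepsilon<(\nu-2)/8$; constants may now depend on $\varepsilon$. We claim
that
\begin{equation}\label{claim}
t(Y_a)\lesssim\sigma(n)^{-\varepsilon}\,t(Y_1)\;.\tag{A.1}
\end{equation}
The idea is to treat the slow part of the passage from $Y_1$ to $Y_a$ with a
single cross-ratio. The remaining steps are fast, so there are few of them.

Let $C>1$ be such that $t(Y')\le C\,t(Y)$ in \eqref{step}, and put
$K=C^{1/\varepsilon}$. For $1\le j\le a$ let
\[
E_j=(\un{(j-1)q_n},\un{jq_n})\subset G_{n-1},\qquad y_j=|\widehat{E_j}|\;.
\]
Let $r$ be the largest index in $[2,a]$ with $y_r\le Ky_{r-1}$, and let $r=1$
if there is none. Since $d_n\le y_j\le g_{n-1}\le d_{n-2}$, we have
$K^{a-r}\le y_a/y_r\le1/\sigma(n)$. Therefore
\[
t(Y_a)\le C^{a-r}\,t(Y_r)\le\sigma(n)^{-\varepsilon}\,t(Y_r)\;.
\]
This proves \eqref{claim} if $r=1$.

If $r\ge2$, then $t(E_r)\le C\,t(E_{r-1})$ gives $|E_r|\le CK|E_{r-1}|$. We
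apply Lemma \ref{cr} at level $n+1$ to $(L,M,R)=(Y_r,E_r,E_{r-1})$, with
$k=(r-1)q_n-1$. To check its hypotheses, note that $h$ runs on $T$ from
$(r-2)\theta_n$ to $r\theta_n+\theta_{n+1}$. So $|h(T)|\le3\theta_n$. Also, a
point $\un i\in T$ with $1\le i\le k$ would satisfy
$\|(jq_n-i)\rho\|<\theta_n$ for $j=r-1$ or $j=r$. This contradicts
\eqref{sep}, because $0<jq_n-i<q_{n+1}$. The preimages are $L^*=f(Y_1)$ and
$M^*=f(I_n)$, so
\[
t(Y_r)\le\frac{|Y_r|}{|Y_r\cup E_r|}\lesssim
\frac{|f(Y_1)|}{|f(\widehat{Y_1})|}\lesssim t(Y_1)\;.
\]
This proves \eqref{claim} in general.

By \eqref{first}, \eqref{last} and \eqref{claim},
$(g_{n+1}/g_n)^\nu\gtrsim\sigma(n+1)\,\sigma(n)^\varepsilon$. Insert this in
\eqref{id} and use both parts of \eqref{link}. For some $c>0$ and all
$n\ge n_0$,
\[
\omega_{n+1}\ge c\,\omega_n^{\frac12+\frac1\nu}
(\omega_n\omega_{n-1})^{\frac{2\varepsilon}\nu}\;.
\]
The exponents are positive, and their sum is
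$p=\frac12+\frac{1+4\varepsilon}\nu<1$. By induction,
$\omega_n\ge\min(\omega_{n_0-1},\omega_{n_0},c^{1/(1-p)})$ for $n\ge n_0$. The
theorem now follows from \eqref{link}.
\end{proof}

\end{document}
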